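# Stability of the ground state of the conformal flow on $\mathbb S^3$ by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bizoń, Hunik-Kostyra and Pelinovsky that the ground states of the conformal flow are orbitally stable. A ground state is a geometric sequence, so it solves a first-order linear recurrence. We observe that a weighted sum of the squared errors in this recurrence is conserved by the flow. Solving the recurrence then gives stability in $h^1$, with no drift and an explicit linear bound, for perturbations of any size.

## 1. The result

The conformal flow, introduced in [1], is the system

$$
i(n+1)\dot\alpha_n=\sum_{j=0}^\infty\sum_{k=0}^{n+j}\big[\min(n,j,k,n+j-k)+1\big]\,\bar\alpha_j\alpha_k\alpha_{n+j-k},\qquad n\ge0 .
$$

We put $u_a=\alpha_{a-1}$, so that **all summation indices below are positive integers**. Writing $m$ for $\min$, the system becomes

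$$
i\,a\,\dot u_a=N_a(u):=\sum_{b,c,d:\ a+b=c+d}m(a,b,c,d)\,\bar u_bu_cu_d. \tag{1}
$$

Define

$$
Q(u)=\sum_a a|u_a|^2,\qquad E(u)=\sum_a a^2|u_a|^2,\qquad Z(u)=\sum_a a(a+1)\,\bar u_{a+1}u_a .
$$

The norms of $h^{1/2}$ and $h^1$ are $\|u\|_{1/2}=Q(u)^{1/2}$ and $\|u\|=E(u)^{1/2}$. Clearly $\|u\|_{1/2}\le\|u\|$.

For $0\le p<1$, the *ground state* $A=A(p)$ is the sequence $A_a=(1-p^2)p^{a-1}$. It satisfies

$$
\|A\|_{1/2}=1,\qquad \|A\|^2=\frac{1+p^2}{1-p^2}\le\frac1{1-p}. \tag{2}
$$

Its *orbit* is $\mathcal A(p)=\{(e^{i\theta+i\mu a}A_a)_{a\ge1}:\theta,\mu\in\mathbb R\}$.

**Theorem.** *Let $0\le p<1$ and $u(0)\in h^1$. The solution $u\in C(\mathbb R,h^1)$ of (1) satisfies, for all $t\in\mathbb R$,*

$$
\min_{\theta\in\mathbb R}\big\|u(t)-e^{i\theta}A(p)\big\|\le\frac{9}{(1-p)^{5/2}}\,\big\|u(0)-A(p)\big\| . \tag{3}
$$

### Previous results

The main theorem of Bizoń, Hunik-Kostyra and Pelinovsky [2, Theorem 4] is the following. For $p_0\in(0,1)$ and small $\epsilon>0$, there is $\delta>0$ such that $\|u(0)-A(p_0)\|\le\delta$ implies

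$$
\operatorname{dist}_{h^{1/2}}\big(u(t),\mathcal A(p(t))\big)\le\epsilon,\qquad
\operatorname{dist}_{h^1}\big(u(t),\mathcal A(p(t))\big)\lesssim\epsilon+(p_0-p(t))^{1/2} \tag{4}
$$

for all $t\ge 0$, where $p(t)\in[0,p_0]$ is continuous. Stability of $\mathcal A(0)$ in $h^1$ is proved separately [2, Theorem 3].

The proof of (4) determines the spectra of two Hessian operators, deduces constrained coercivity, and constructs a four-parameter modulation decomposition. A second proof, by compactness and modelled on Gérard and Grellier [7], is sketched in [2]. It rests on a sharp inequality for the Hamiltonian and on the classification of its equality cases. Neither proof excludes a drift of $p(t)$.

The journal version [3] adds the conservation of $Z$ and uses it, with $E$, to control the parameter $p$. It still relies on the variational and spectral analysis. This is the best previous treatment known to me. My description of it follows its abstract and the authors' account in [4, §2]; theorem numbers and comparisons of rates refer to [2]. Biasi, Bizoń and Evnin [5] proved the conservation of $Z$ for a large class of resonant systems.

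### What is new

The Theorem contains Theorems 3 and 4 of [2] in drift-free form. Indeed, take $\delta=(1-p_0)^{5/2}\epsilon/9$ and $p(t)\equiv p_0$. Then (3) bounds both distances in (4) by $\epsilon$, for all real $t$ and all $p_0\in[0,1)$.

Estimate (3) also goes further. It is linear in $\delta$, whereas the $h^1$ bounds in [2] are of order $\delta^{1/2}$. It needs no smallness assumption, and the second phase $\mu$ is not needed.

The main contribution is the proof, which rests on identity (5) below. It uses no Hamiltonian, variational characterization, linearization, spectral theory, implicit function theorem, bootstrap or compactness. Its only input is the following known lemma, which we prove from scratch in §3.

**Lemma.** *For every $u(0)\in h^1$, equation (1) has a unique solution $u\in C(\mathbb R,h^1)$. The quantities $Q$, $E$ and $Z$ are constant along it.*

## 2. Proof of the Theorem

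Put $\delta=\|u(0)-A\|$.

**Step 1: a conserved sum of squares.** Expanding the square gives

$$
D(u):=\sum_a a(a+1)\,|u_{a+1}-p\,u_a|^2=(E-Q)+p^2(E+Q)-2p\operatorname{Re}Z. \tag{5}
$$

By the Lemma, $D$ is conserved. The inequality $|x-py|^2\le2|x|^2+2|y|^2$ gives

$$
D\le2(E-Q)+2(E+Q)=4E.
$$

Also $D(u)=D(u-A)$, because $A_{a+1}=pA_a$.

Fix $t$ and set $v_a=u_{a+1}(t)-p\,u_a(t)$. Then

$$
\|v\|^2\le D(u(t))=D(u(0))=D(u(0)-A)\le4\delta^2 .
$$

**Step 2: solve the recurrence.** By induction on $a$,

$$
u_a(t)=p^{a-1}u_1(t)+\sum_{k=1}^{a-1}p^{k-1}v_{a-k}.
$$

With the shift $T(v_1,v_2,\dots)=(0,v_1,v_2,\dots)$, this reads

$$
u(t)=\lambda A+r,\qquad \lambda=\frac{u_1(t)}{1-p^2},\qquad r=\sum_{k\ge1}p^{k-1}T^kv .
$$

Since $a+k\le2ka$, we have $\|T^kv\|\le2k\|v\|\le 4k\delta$. Hence

$$
\|r\|\le4\delta\sum_{k\ge1}kp^{k-1}=\frac{4\delta}{(1-p)^2}. \tag{6}
$$

**Step 3: fix the amplitude.** We have $\|A\|_{1/2}=1$, and $\|u(t)\|_{1/2}=\|u(0)\|_{1/2}$ by the Lemma. Therefore

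$$
\big||\lambda|-1\big|\le\Big|\|\lambda A\|_{1/2}-\|u(t)\|_{1/2}\Big|+\Big|\|u(0)\|_{1/2}-\|A\|_{1/2}\Big|\le\|r\|+\delta .
$$

Write $\lambda=|\lambda|e^{i\theta}$. By (2) and (6),

$$
\|u(t)-e^{i\theta}A\|\le\|r\|+\big||\lambda|-1\big|\,\|A\|\le\frac{2\|r\|+\delta}{(1-p)^{1/2}}\le\frac{9\delta}{(1-p)^{5/2}}.\qquad\blacksquare
$$

## 3. Proof of the Lemma

**Local existence and convergence.** Let $N_a^*$ be the sum in (1) with every term replaced by its modulus. Use $m(a,b,c,d)\le c$, Young's convolution inequality, and the Cauchy–Schwarz bound $\|u\|_{\ell^1}^2\le2\|u\|^2$. This gives

$$
\|N^*\|_{\ell^2}\le\|u\|_{\ell^1}^2\,\|u\|\le2\|u\|^3 .
$$

The same argument applies to three different inputs. So the vector field $u\mapsto(-iN_a(u)/a)_{a\ge1}$ comes from a bounded real-trilinear map on $h^1$, and is Lipschitz on bounded sets. Picard's theorem gives a unique local solution. It is $C^1$ with values in $h^1$, on a time interval depending only on $\|u(0)\|$.

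The forms $Q,E,Z$ are bounded on $h^1$, so they can be differentiated term by term. With $u_0=0$, Cauchy–Schwarz gives

$$
\sum_a(a+1)\big(|u_{a-1}|+|u_a|+|u_{a+1}|\big)N_a^*<\infty .
$$

Thus the quartic sums below converge absolutely and may be rearranged.

**Conservation of $Q$ and $E$.** Let $w_a=1$ for $Q$ and $w_a=a$ for $E$. By (1) and the symmetry $a\leftrightarrow b$,

$$
\frac{d}{dt}\sum_a a\,w_a|u_a|^2=2\operatorname{Im}\sum_a w_a\bar u_aN_a
=\operatorname{Im}\sum_{a+b=c+d}(w_a+w_b)\,m(a,b,c,d)\,\bar u_a\bar u_bu_cu_d .
$$

In the last sum $w_a+w_b=w_c+w_d$, so exchanging $(a,b)$ with $(c,d)$ shows that the sum is real. Hence $Q$ and $E$ are conserved. Since $E=\|u\|^2$, the solution is global.

**Conservation of $Z$.** By (1) and its complex conjugate,

$$
\begin{aligned}
i\dot Z&=\sum_{a\ge2}a\,\bar u_aN_{a-1}-\sum_{c}c\,u_c\overline{N_{c+1}}\\
&=\sum_{a+b=c+d+1}\big[a\,m(a-1,b,c,d)-c\,m(a,b,c+1,d)\big]\,\bar u_a\bar u_bu_cu_d ,
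\end{aligned}
$$

where $a=1$ may be included because $m(0,b,c,d)=0$. Symmetrize in $a\leftrightarrow b$ and in $c\leftrightarrow d$. It then suffices to show that, whenever $a+b=c+d+1$,

$$
a\,m(a-1,b,c,d)+b\,m(a,b-1,c,d)=c\,m(a,b,c+1,d)+d\,m(a,b,c,d+1). \tag{7}
$$

By symmetry we may assume $a\le b$ and $c\le d$.

- If $a\le c$, then $a\le c\le d<b$, and (7) reads $a(a-1)+ba=ca+da$.
- If $c<a$, then $c<a\le b\le d$, and (7) reads $ac+bc=c(c+1)+dc$.

Both equalities follow from $a+b=c+d+1$. $\blacksquare$

This completes the proof of stability.

## 4. A complement: the energy inequality

The other principal result of [2] concerns the Hamiltonian

$$
H(u)=\sum_{a+b=c+d}m(a,b,c,d)\,\bar u_a\bar u_bu_cu_d .
$$

We did not use it above. The proof in [2] obtains a sum of squares by induction, with separate cases according to parity. Both can be avoided.

**Proposition** ([2, Theorem 2]). *For $u\in h^{1/2}$ we have $H(u)\le Q(u)^2$. Equality holds if and only if $u_a=Cq^{a-1}$ for some $C,q\in\mathbb C$ with $|q|<1$.*

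*Proof.* Fix $a,b$. For $1\le s\le\min(a,b)$, exactly $a+b+1-2s$ pairs $(c,d)$ satisfy $c+d=a+b$ and $c,d\ge s$. Summing over $s$ gives

$$
\sum_{c,d:\ c+d=a+b}m(a,b,c,d)=ab,
$$

an identity also recorded in the appendix of [2]. Thus $Q^2=\sum_{a+b=c+d}m(a,b,c,d)|u_au_b|^2$. By symmetry and Cauchy–Schwarz, $H$ converges absolutely and is real, and

$$
Q^2-H=\frac12\sum_{a+b=c+d}m(a,b,c,d)\,|u_au_b-u_cu_d|^2\ge0 .
$$

Equality means that $u_au_b$ depends only on $a+b$. Geometric sequences have this property. Conversely, suppose that $u$ has it. If $u_1=0$, then $u_a^2=u_1u_{2a-1}=0$ for all $a$. Otherwise $u_{a+1}=(u_2/u_1)u_a$ for all $a$, and $u\in h^{1/2}$ forces $|u_2/u_1|<1$. $\blacksquare$

## 5. Sources of the ideas

For $p=0$, the functional $D$ is $E-Q$, which is the quantity used in [2, §7] to treat $A(0)$. Identity (5) extends that argument to every $p$.

There is an analogue for the lowest Landau level equation. Gérard, Germain and Thomann [6] note that the angular momentum of a magnetic translate is a linear combination of three conserved quadratic quantities. They also prove that the translated Gaussians are stable modulo phase rotations alone.

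One could similarly try to transport the case $p=0$ along the symmetry generated by $Z$, described in [4, §2]. That would require constructing this group on $h^1$, showing that it commutes with the flow, and computing its action on $A(0)$. Completing the square in (5) makes these steps unnecessary.

The reduction of $\dot Z=0$ to the coefficient identity (7) follows [5, Proposition 3.2].
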